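# Optimal Van Hove Polaritons from Mirror-Protected High-Order Singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

A cavity photon tuned to the gap of an insulator forms a subgap polariton. Its energy shift is set by the edge singularity of the joint density of states (JDOS). The best scaling with the light–matter coupling $g$ reported for such Van Hove polaritons is $g^{4/3}\log^{2/3}(1/g)$, on a checkerboard lattice. We show that this lattice is the weakest of four exactly solvable insulators associated with the planar root systems. The other three give shifts proportional to $g^{6/5}$, $g^{8/7}$ and $g^{12/11}$. At equal gap and bandwidth they exceed the checkerboard shift at every coupling below half the gap. The singularities are enforced by mirror symmetry and need no tuning of hopping amplitudes. We prove that $12/11$ is the best exponent that can be protected in a bipartite insulator of spinless fermions, for any space group and any number of orbitals in up to three dimensions. The $g^{6/5}$ law arises for Raman-coupled fermions with nearest-neighbor hopping on a triangular optical lattice.

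## I. Introduction

A cavity mode coupled to a continuum of matter excitations can be pushed below the threshold of that continuum. There it acquires a matter component without being absorbed [1]. In an insulator the continuum consists of interband particle-hole pairs, and the weak-coupling shift is controlled by the JDOS at the gap. An inverse-square-root edge gives a shift proportional to $g^{4/3}$. This law is known from photonic band edges [2], and the same mechanism yields Van Hove polaritons in nanowires [3].

Gianardi, Pini and Piazza [4] proposed to strengthen the edge by means of a high-order Van Hove singularity (HOVHS). In a checkerboard insulator they found a JDOS diverging as $\epsilon^{-1/2}\log(1/\epsilon)$, where $\epsilon$ is the distance from the gap, and a shift $g^{4/3}\log^{2/3}(1/g)$. González-Tudela and Galve had obtained the same law for an emitter in a checkerboard photonic lattice [5]. The gain over one dimension is logarithmic, and the exponent remains $4/3$.

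Smaller exponents are easy to obtain if parameters may be tuned. A planar transition energy growing as $|\mathbf k|^{2n}$ with $n>1$ gives $g^{2n/(2n-1)}$, and exactly parallel bands give the linear splitting of a discrete line. High-order dispersions have been studied for emitters [6] and occur in the minimal model of rhombohedral graphene. They require lower-order terms to be absent, and symmetry-allowed hoppings restore those terms [7]. The checkerboard singularity needs no such tuning, because it follows from bipartite hopping and mirror symmetry. Here we determine how strong a singularity of this kind can be.

Several of our ingredients are known. High-order saddles have been classified [8,9], and Zhou and Wang recently constructed saddles of arbitrary order in three-band models [10]. These saddles lie inside a band, with states on both sides. Koshino, Morimoto and Sato showed that sublattice and mirror symmetries protect nodal lines [11]. Form factors with two, four and six nodal lines are familiar from altermagnets [12], and a cubic saddle occurs on the triangular lattice with complex hopping [13]. Our contribution is to place such line crossings at a gap edge, to solve the resulting polariton problem, and to prove that the best of them is optimal.

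Section II states the results and Sec. III sets up the polariton problem. Section IV constructs the lattices, and Sec. V gives an implementation with ultracold atoms. We set $\hbar$ and the Bravais lattice constant to one.

## II. Key Results

We consider two-band insulators with a filled lower band. Their Bloch Hamiltonian and vertical transition energy are

$$
H(\mathbf k)=\varepsilon_0(\mathbf k)+\begin{pmatrix}E_g/2&T(\mathbf k)\\T^*(\mathbf k)&-E_g/2\end{pmatrix},
\qquad
\delta E_{\mathbf k}=\sqrt{E_g^2+4|T(\mathbf k)|^2}.
\tag{1}
$$

The scalar $\varepsilon_0$ is arbitrary as long as the system remains insulating. The hopping between the orbitals A and B is

$$
T=t\Delta_h,\qquad \Delta_h(\mathbf k)=\prod_{j=1}^{h}2\sin\frac{\boldsymbol\alpha_j\cdot\mathbf k}{2},\qquad h=2,3,4,6,
\tag{2}
$$

where the $\boldsymbol\alpha_j$ are the positive roots of a planar root system. The integer $h$ counts the mirror lines through $\mathbf k=0$, and $h=2$ is the checkerboard lattice.

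The continuum extends from $E_g$ to $E_g+2W$, and we write $\gamma=t^2/E_g$. The cavity is tuned to $\omega_0=E_g$. The shift of the lower polariton is $\delta\omega_{\rm P}=\omega_0-\omega_{\rm P}$.

**(i) Stronger power laws.** For $h=3,4,6$, the JDOS at the edge and the shift at weak coupling are

$$
A_{\rm cell}J(\omega)\simeq\frac{b_h\sin(\pi/h)}{2\pi\gamma}\left(\frac{\omega-E_g}{2\gamma}\right)^{1/h-1},
\qquad
b_h=\frac{\Gamma(1-2/h)}{h\,\Gamma(1-1/h)^2},
\tag{3}
$$

$$
\delta\omega_{\rm P}\simeq2\gamma\left[b_h\left(\frac{g}{2\gamma}\right)^2\right]^{h/(2h-1)}.
\tag{4}
$$

Here $A_{\rm cell}$ is the unit-cell area, and $\simeq$ means that the ratio tends to one. The photon weight of the polariton tends to $Z=h/(2h-1)$.

| $h$ | Roots | A–B bonds | JDOS | $\delta\omega_{\rm P}$ | $Z$ |
|---|---|---|---|---|---|
| 2 [4,5] | $A_1\times A_1$ | checkerboard, first shell | $\epsilon^{-1/2}\log(1/\epsilon)$ | $g^{4/3}\log^{2/3}(1/g)$ | 2/3 |
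| 3 | $A_2$ | triangular, nearest neighbors | $\epsilon^{-2/3}$ | $g^{6/5}$ | 3/5 |
| 4 | $B_2$ | checkerboard, second shell | $\epsilon^{-3/4}$ | $g^{8/7}$ | 4/7 |
| 6 | $G_2$ | triangular, fourth neighbors | $\epsilon^{-5/6}$ | $g^{12/11}$ | 6/11 |

*Table I. Edge singularities, weak-coupling shifts and photon weights of the four lattices.*

**(ii) A larger shift at finite coupling.** At equal $E_g$ and $W$, and for every $0<g<E_g/2$,

$$
\delta\omega_{\rm P}^{(2)}<\delta\omega_{\rm P}^{(3)}<\delta\omega_{\rm P}^{(4)}<\delta\omega_{\rm P}^{(6)}.
\tag{5}
$$

The gain therefore does not come from a narrower band, and it is not limited to the asymptotic regime.

**(iii) Protection.** Let $T$ be any smooth function that is odd under the $h$ mirrors, and let the interband coupling be nonzero at $\mathbf k=0$. Then $\delta\omega_{\rm P}\ge c\,g^{2h/(2h-1)}$ at small $g$, for some $c>0$.

**(iv) Optimality.** No exponent below $12/11$ can be protected in a bipartite insulator of spinless fermions in dimension $d\le3$. This holds for every space group and every number of orbitals. For planar crystals without a threefold axis the bound is $8/7$. The lattices $h=6$ and $h=4$ attain these bounds. Section IV C gives the precise statement.

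## III. Van Hove Polaritons

We use the light–matter Hamiltonian of Ref. [4],

$$
\hat{\mathcal H}=\omega_0\hat a^\dagger\hat a+\sum_{\pm,\mathbf k}E_\pm(\mathbf k)\hat c^\dagger_{\pm,\mathbf k}\hat c_{\pm,\mathbf k}
+\frac{\hat a+\hat a^\dagger}{\sqrt N}\sum_{\mathbf k}\left[g(\mathbf k)\hat c^\dagger_{+,\mathbf k}\hat c_{-,\mathbf k}+{\rm h.c.}\right],
\tag{6}
$$

with $N$ unit cells at zero temperature. As in that work, we keep the photon action to quadratic order, since higher vertices carry extra powers of $1/N$. The limit $N\to\infty$ is taken before $g\to0$.

Let $\langle\cdots\rangle$ denote the average over the Brillouin zone (BZ), so that $A_{\rm cell}J(\omega)=\langle\delta(\omega-\delta E_{\mathbf k})\rangle$. For $0\le\omega<E_g$ the photon self-energy is real:

$$
\Sigma(\omega)=-2\left\langle\frac{|g(\mathbf k)|^2\,\delta E_{\mathbf k}}{\delta E_{\mathbf k}^2-\omega^2}\right\rangle .
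\tag{7}
$$

With more bands, Eq. (7) is summed over valence–conduction pairs. The determinant of the inverse photon propagator of Ref. [4] vanishes at $\omega^2=\omega_0^2+2\omega_0\Sigma(\omega)$. At resonance this gives

$$
\delta\omega_{\rm P}\left(1-\frac{\delta\omega_{\rm P}}{2E_g}\right)=-\Sigma(E_g-\delta\omega_{\rm P}).
\tag{8}
$$

The number-conserving approximation of Ref. [4] replaces the bracket by one. Results (i)–(iv) hold in either version.

Results (i) and (ii) are derived for each of the two coupling profiles

$$
|g(\mathbf k)|=g\qquad\text{or}\qquad|g(\mathbf k)|=g\,E_g/\delta E_{\mathbf k}.
\tag{9}
$$

The first is the one used in Ref. [4], and the second arises in Sec. V. In Eq. (5) all lattices have the same profile.

As a function of $\delta\omega_{\rm P}\in(0,E_g]$, the left side of Eq. (8) increases from zero and the right side is positive and decreasing. Since $-\Sigma(0)\le2g^2/E_g$, there is exactly one solution for $g<E_g/2$. A pointwise larger $-\Sigma$ gives a larger solution.

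## IV. Engineered HOVHS with Fermions on Root Lattices

### A. Hopping

Let $\mathbf a_1=(1,0)$ and $\mathbf a_{2,3}=(-1/2,\pm\sqrt3/2)$. The vectors $\boldsymbol\alpha_j$ in Eq. (2) are:

- for $h=2$, $\mathbf e_x$ and $\mathbf e_y$;
- for $h=3$, the three $\mathbf a_j$;
- for $h=4$, $\mathbf e_x$, $\mathbf e_y$ and $\mathbf e_x\pm\mathbf e_y$;
- for $h=6$, the three $\mathbf a_j$ and the three $\mathbf a_i-\mathbf a_j$ with $i<j$.

They generate the Bravais lattice. Their signs affect only the overall sign of $\Delta_h$. Weyl's denominator formula expands the product as

$$
\Delta_h(\mathbf k)=\pm\, i^{-h}\sum_w\det(w)\,e^{i\mathbf k\cdot w\boldsymbol\rho},
\tag{10}
$$

where $w$ runs over the $2h$ elements generated by the mirrors and $\boldsymbol\rho$ is half the sum of the positive roots. Each A orbital is thus linked to $2h$ B orbitals by bonds of equal length and modulus. The sign of the hopping alternates with the bond direction.

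For $h=2$ and $h=4$, the B orbitals sit at the plaquette centers of a square lattice, with $\boldsymbol\rho=(1/2,1/2)$ and $(3/2,1/2)$ respectively. For $h=3$ and $h=6$, both orbitals sit on the sites of a triangular lattice, with $|\boldsymbol\rho|=1$ and $\sqrt7$.

The checkerboard hopping $-2t(\cos k_xa+\cos k_ya)$ of Ref. [4] becomes $\pm t\Delta_2$ when momentum is measured from the M point along the diagonals. Our $t$ and $\gamma$ therefore agree with those of Ref. [4].

### B. Exact distribution of the transition energies

In Appendix A we show that the BZ average of any function of $\delta E_{\mathbf k}$ equals its average over two independent angles $\psi,\phi$, uniform in $(0,\pi)$, with

$$
\delta E^2=E_g^2+4t^2\cdot4\varrho_h(\phi)\cos^2\psi,
\qquad
\varrho_h(\phi)=\frac{\sin^h\phi}{\sin(\phi/h)\,\sin^{h-1}[(1-1/h)\phi]}.
\tag{11}
$$

We also show that $Y_h(\phi)=\varrho_h(\phi)/\varrho_h(0)$ decreases from one to zero as $\phi$ goes from $0$ to $\pi$. At fixed $\phi$, it is strictly decreasing in $h$. In terms of the bandwidth,

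$$
\delta E^2=E_g^2+4W(E_g+W)\,Y_h(\phi)\cos^2\psi .
\tag{12}
$$

At fixed $E_g$ and $W$, raising $h$ therefore moves every transition toward the gap. For both profiles (9), the averaged quantity in Eq. (7) decreases strictly with $\delta E$. Hence $-\Sigma(\omega)$ increases strictly with $h$ at each subgap frequency, which proves Eq. (5).

Equations (3) and (4) come from the zero of order $h$ that $\varrho_h$ has at $\phi=\pi$. They are derived in Appendix B.

### C. Protection and the optimal exponent

Suppose that the product of the parities of the A and B orbitals is odd under each of the $h$ mirrors. Then every symmetric hopping $T$ is odd and vanishes on the mirror lines, whatever its range [11]. Its lowest nonzero Taylor term at $\mathbf k=0$ vanishes on $h$ distinct lines, so it has degree at least $h$. It follows that

$$
|T(\mathbf k)|\le C|\mathbf k|^h,\qquad \delta E_{\mathbf k}-E_g\le2|T|^2/E_g\le C'|\mathbf k|^{2h}.
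$$

Put $\omega=E_g-\delta$. On a disk of area proportional to $\delta^{1/h}$ we have $\delta E_{\mathbf k}-\omega\le2\delta$. Keeping only this disk in Eq. (7) gives $-\Sigma\ge c'g^2\delta^{1/h-1}$. Equation (8) then yields $\delta\omega_{\rm P}^{\,2-1/h}\ge c'g^2$, which is result (iii). The argument also applies to a three-dimensional stack with the same mirrors.

To state the converse, consider a general bipartite insulator in dimension $d\le3$,

$$
H(\mathbf k)=\varepsilon_0(\mathbf k)+\begin{pmatrix}m\mathbb 1_{n_A}&T(\mathbf k)\\T^\dagger(\mathbf k)&-m\mathbb 1_{n_B}\end{pmatrix},\qquad m>0 .
\tag{13}
$$

Here $T$ is a finite-range hopping matrix for spinless fermions. It is invariant under a $d$-dimensional space group that preserves the two sublattices, possibly together with time reversal. The cavity is tuned to the direct gap and couples through a fixed bounded operator multiplied by $g$.

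We call the law $g^\alpha$ *protected* if, for every finite hopping range, all sufficiently small symmetric changes of $T$ within that range leave $\liminf_{g\to0}\delta\omega_{\rm P}/g^\alpha>0$.

Set $h_G=2$ in one dimension, $h_G=4$ for planar crystals without a threefold axis, and $h_G=6$ otherwise. Appendix C proves the following.

> Every model (13) admits arbitrarily small symmetric perturbations, of bounded range, for which $\delta\omega_{\rm P}/g^\alpha\to0$ for all $\alpha<2h_G/(2h_G-1)$.

No such $\alpha$ is therefore protected, which is result (iv).

Some restriction like bipartiteness is unavoidable. If arbitrary symmetric terms are allowed, any two-band edge, including the checkerboard one, can be made parabolic (Appendix C 4).

## V. Implementation: Raman-Coupled Atoms in a Triangular Optical Lattice

### A. Matter

Consider noninteracting fermions with two internal states in a spin-independent triangular lattice [14], with one atom per site. A resonant Raman field [15] couples the two states:

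$$
\hat{\mathcal H}_M=-t_0\sum_{\langle ij\rangle,\sigma}\left(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.}\right)
+\frac\Omega2\sum_j\left(e^{2i\mathbf K\cdot\mathbf r_j}\hat c^\dagger_{j\uparrow}\hat c_{j\downarrow}+{\rm h.c.}\right).
\tag{14}
$$

Here $\mathbf K=(-4\pi/3,0)$ is a corner of the BZ, and $2\mathbf K$ is equivalent to $-\mathbf K$. For a lattice formed by three coplanar beams at $120^\circ$, the beam wavevectors themselves are BZ corners. The required momentum transfer is thus an ordinary optical one.

The substitution $\hat c_{j\uparrow,\downarrow}\to e^{\pm i\mathbf K\cdot\mathbf r_j}\hat c_{j\uparrow,\downarrow}$ removes the Raman phase. The two spin states then have dispersions $\varepsilon(\mathbf k\pm\mathbf K)$, with $\varepsilon(\mathbf k)=-2t_0\sum_j\cos k_j$ and $k_j=\mathbf k\cdot\mathbf a_j$. Since $\mathbf K\cdot\mathbf a_j=2\pi/3$ modulo $2\pi$,

$$
H(\mathbf k)=t_0\sum_j\cos k_j+T(\mathbf k)\,\tau_z+\frac\Omega2\tau_x,
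\qquad
T=\sqrt3\,t_0\sum_j\sin k_j=-\frac{\sqrt3}{2}t_0\Delta_3 ,
\tag{15}
$$

where the $\tau$ are Pauli matrices in spin space. The last equality uses $k_1+k_2+k_3=0$.

In the eigenbasis of $\tau_x$, this is Eq. (1) with $h=3$, $E_g=\Omega$ and $|t|=\sqrt3\,t_0/2$. The scalar term spans an interval of length $9t_0/2$, so $\Omega>9t_0/2$ guarantees an insulator. The continuum ends at $\sqrt{\Omega^2+81t_0^2}$.

Further-neighbor tunneling does not weaken the singularity. For any band $\varepsilon$ with the full lattice symmetry, $T=[\varepsilon(\mathbf k+\mathbf K)-\varepsilon(\mathbf k-\mathbf K)]/2$. This function is odd under the three mirrors that exchange $\mathbf K$ and $-\mathbf K$, so result (iii) applies.

### B. Coupling to light

The vector light shift of a pump and a cavity mode couples the cavity to the spin density [16]. If their interference is the same on every site,

$$
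\hat{\mathcal H}_{\rm int}=\eta_0(\hat a+\hat a^\dagger)\sum_j(\hat n_{j\uparrow}-\hat n_{j\downarrow}).
\tag{16}
$$

As in Ref. [4], $\omega_0$ is the cavity–pump detuning.

The interband matrix element of $\tau_z$ has modulus $\Omega/\delta E_{\mathbf k}$. This is the second profile in Eq. (9), with $g=\sqrt N\eta_0$. The intraband elements $\pm2T/\delta E_{\mathbf k}$ are odd in $\mathbf k$, so the filled band does not displace the cavity field. They also commute with the band occupations and do not enter Eq. (7).

Equation (4) becomes

$$
\delta\omega_{\rm P}\simeq b_3^{3/5}\left(\frac{2\Omega}{3t_0^2}\right)^{1/5}g^{6/5}\approx0.60\left(\frac{\Omega}{t_0^2}\right)^{1/5}g^{6/5}.
\tag{17}
$$

The coupling is on-site. In the checkerboard scheme it arises from cavity-assisted hopping, with $g/\sqrt N\approx0.07\,\eta_0$ [4].

### C. Experimental requirements

The interspin scattering length must be tuned to zero, which is unnecessary for the polarized gas of Ref. [4]. In addition, intersite Raman matrix elements and higher bands add terms outside the class (1).

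Suppose that such terms change each transition energy by at most $\eta$, at fixed coupling matrix elements. Without the counter-rotating terms, which do not affect the leading behavior, $\omega_{\rm P}$ is the lowest eigenvalue of one level coupled to the levels $\delta E_{\mathbf k}$. By the variational principle it then moves by at most $\eta$. With a cavity linewidth $\kappa$, observing the power law requires

$$
\max(\eta,\kappa)\ll\delta\omega_{\rm P}\ll\min(W,E_g).
$$

This window is demanding for both lattices. For the parameters estimated in Ref. [4], $\kappa$ is comparable to $2W$, and Eq. (5) is then the relevant statement. We have not computed $\eta$ for a specific optical potential.

## VI. Conclusions

Crossing three, four or six mirror-protected nodal lines at a gap edge lowers the exponent of the polariton shift from $4/3$ to $6/5$, $8/7$ or $12/11$. The last value is the limit of what space-group symmetry can protect in spinless bipartite insulators. The ratio to the checkerboard shift diverges as $g\to0$. It does so as a small power, so the gain at moderate coupling is modest, although strictly positive.

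The first of the new laws requires only nearest-neighbor tunneling and a Raman field. The other two require longer bonds with alternating signs, for which we have not given an atomic implementation. It also remains open whether spin–orbit coupling or particle-hole symmetries can protect stronger singularities.

## Summary of the appendices

Appendix A derives the distribution (11) and its monotonicity. Appendix B derives the JDOS, the shift and the photon weight. Appendix C proves the bound on protected exponents.

## Appendix A: Distribution of the transition energies

We use Macdonald's constant-term identity, proved in general by Opdam [17]. For a reduced root system $R$ whose Weyl group has fundamental invariants of degrees $d_i$, and an integer $n\ge0$, it states that the constant term of $\prod_{\alpha\in R}(1-e^\alpha)^n$ is $\prod_i\binom{nd_i}{n}$.

In our four cases the degrees are $2$ and $h$, and $\prod_{\alpha\in R}(1-e^{i\boldsymbol\alpha\cdot\mathbf k})=\Delta_h^2$. Hence

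$$
\langle\Delta_h^{2n}\rangle=\binom{2n}{n}\binom{hn}{n}.
\tag{A1}
$$

The first factor is the $n$th moment of $4\cos^2\psi$. For the second we use a contour known from the study of Fuss–Catalan distributions [18]. Put $p=1/h$ and

$$
z=r(\phi)e^{i\phi},\qquad r(\phi)=\frac{\sin p\phi}{\sin(1-p)\phi},\qquad-\pi\le\phi\le\pi .
$$

This closed curve winds once around the origin. On it,

$$
1+z=\frac{\sin\phi}{\sin(1-p)\phi}\,e^{ip\phi},
\qquad
\frac{(1+z)^h}{z}=\varrho_h(\phi).
$$

We have $dz/z=(i+r'/r)\,d\phi$, where $r'/r$ is odd and $\varrho_h$ is even. Therefore

$$
\binom{hn}{n}=\oint\frac{dz}{2\pi i\,z}\left[\frac{(1+z)^h}{z}\right]^n=\frac1\pi\int_0^\pi\varrho_h(\phi)^n\,d\phi .
\tag{A2}
$$

The bounded variables $\Delta_h^2$ and $4\varrho_h(\phi)\cos^2\psi$ thus have the same moments, and hence the same distribution. This proves Eq. (11).

For the monotonicity, insert the series $-\log(\sin x/x)=\sum_{n\ge1}c_nx^{2n}$, valid for $|x|<\pi$, with $c_n=\zeta(2n)/(n\pi^{2n})>0$. It gives

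$$
-\log Y_h(\phi)=\sum_{n\ge1}c_n\,\phi^{2n}\;\frac{1-p^{2n+1}-(1-p)^{2n+1}}{p}.
\tag{A3}
$$

Each numerator is positive and strictly concave for $0<p<1$, and vanishes at $p=0$. Its ratio to $p$ therefore decreases strictly with $p$. Consequently $Y_h(\phi)$ is strictly decreasing in both $\phi$ and $h$.

In particular, $\max\Delta_h^2=4\varrho_h(0)=4h^h/(h-1)^{h-1}$. Then $W(E_g+W)=4t^2\varrho_h(0)$, which gives Eq. (12).

## Appendix B: Edge singularity and polariton shift

Let $h\ge3$ and $p=1/h$. Near $\phi=\pi$,

$$
\varrho_h(\phi)\simeq\left(\frac{\pi-\phi}{\sin\pi p}\right)^h ,
\tag{B1}
$$

and $\varrho_h\ge c(\pi-\phi)^h$ on all of $(0,\pi)$.

### 1. JDOS

Integrating over $\psi$ gives the probability density of $x=\Delta_h^2$:

$$
\nu(x)=\frac1{\pi^2}\int_{4\varrho_h>x}\frac{d\phi}{\sqrt{x\,[4\varrho_h(\phi)-x]}} .
$$

The JDOS follows exactly from $A_{\rm cell}J(\omega)=\omega\,\nu(x)/2t^2$, with $x=(\omega^2-E_g^2)/4t^2$.

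As $x\to0$, angles away from $\pi$ contribute $O(x^{-1/2})$. Near $\pi$ we use the smooth coordinate $v=(4\varrho_h)^p$, for which $|d\phi/dv|\to4^{-p}\sin\pi p$. Setting $v=x^py$, dominated convergence gives

$$
\nu(x)\simeq\frac{4^{-p}\sin\pi p}{\pi^2}\,x^{p-1}\int_1^\infty\frac{dy}{\sqrt{y^h-1}}=\frac{\sin\pi p}{\pi}\,b_h\,x^{p-1}.
\tag{B2}
$$

The integral equals $p\sqrt\pi\,\Gamma(\tfrac12-p)/\Gamma(1-p)$. We also used the duplication formula $\Gamma(\tfrac12-p)\Gamma(1-p)=4^p\sqrt\pi\,\Gamma(1-2p)$. This proves Eq. (3).

### 2. Shift

Define

$$
F(u)=\left\langle\frac1{\Delta_h^2+u}\right\rangle=\frac1\pi\int_0^\pi\frac{d\phi}{\sqrt{u\,[u+4\varrho_h(\phi)]}} .
$$

We rescale $\pi-\phi$ by $u^p$ and use Eq. (B1). Dominated convergence gives, for $u\to0$,

$$
F(u)\simeq\frac{4^{-p}\sin\pi p}{\pi}\,u^{p-1}\int_0^\infty\frac{dy}{\sqrt{1+y^h}}=b_h\,u^{p-1}.
\tag{B3}
$$

Here the integral equals $p\,\Gamma(p)\Gamma(\tfrac12-p)/\sqrt\pi$.

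For both profiles (9), the numerator in Eq. (7) differs from $g^2E_g$ by at most $g^2(\delta E-E_g)$. Moreover $(\delta E-E_g)/(\delta E^2-\omega^2)\le1/2E_g$. Thus

$$
-\Sigma(\omega)=\frac{g^2}{2\gamma}F(u)+\theta\,\frac{g^2}{E_g},\qquad u=\frac{E_g^2-\omega^2}{4t^2},\qquad|\theta|\le1 .
\tag{B4}
$$

The left side of Eq. (8) equals $2\gamma u$. Since $F(u)\le1/u$, the solution has $u\to0$ as $g\to0$. Equations (B3) and (B4) then give $u^{2-p}\simeq b_h(g/2\gamma)^2$. With $\delta\omega_{\rm P}\simeq2\gamma u$, this is Eq. (4).

For $h=2$ the integral in Eq. (B3) diverges logarithmically and $F\simeq\log(1/u)/(4\pi\sqrt u)$. This recovers the law of Refs. [4,5].

### 3. Photon weight

The function $-\Sigma(E_g-\delta)/g^2$ is convex in $\delta$, so its asymptotic form may be differentiated. At the pole this gives $-\Sigma'(\omega_{\rm P})\to1-p$. The residue of the photon propagator therefore tends to $Z=1/(2-p)=h/(2h-1)$. The same argument applies for $h=2$.

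## Appendix C: Bound on protected exponents

We take $n_A\ge n_B$, since the opposite case is identical with the sublattices exchanged. We use a periodic gauge, in which $T$ is a matrix of trigonometric polynomials. Let $s(\mathbf k)$ be the smallest of its $n_B$ singular values, and let $s_0=\min_{\mathbf k}s$.

### 1. From singular values to the shift

The lowest vertical transition has energy $2\sqrt{m^2+s^2}$ if $n_A=n_B$, and $m+\sqrt{m^2+s^2}$ otherwise. Every transition therefore satisfies $\delta E-E_g\ge c(s^2-s_0^2)$.

Write $\delta=\delta\omega_{\rm P}$. Equations (7) and (8) give, for $0<\lambda<1$,

$$
\delta\le Cg^2\left\langle\frac1{c(s^2-s_0^2)+\delta}\right\rangle\le C'g^2\delta^{\lambda-1}I_\lambda,
\qquad
I_\lambda=\left\langle(s^2-s_0^2)^{-\lambda}\right\rangle .
\tag{C1}
$$

If $I_\lambda$ is finite, then $\delta\omega_{\rm P}=O(g^{2/(2-\lambda)})$. It is thus enough to find arbitrarily small symmetric perturbations for which $I_\lambda<\infty$ for all $\lambda<1/h_G$.

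### 2. Symmetric interpolation

Let $G$ be the finite group of symmetries modulo lattice translations. It acts linearly on $\mathbf k$, and it acts on hopping matrices by

$$
(w\cdot T)(w\mathbf k)=U_A(w,\mathbf k)\,T(\mathbf k)^{(*)}\,U_B(w,\mathbf k)^\dagger .
$$

The $U$ are unitary matrices of trigonometric polynomials. Complex conjugation is present when $w$ contains time reversal.

Let $G_0$ be the subgroup acting trivially on $\mathbf k$, and let $\mathcal M_{\mathbf k}$ be the real vector space of matrices that $G_0$ leaves fixed at $\mathbf k$. If $G_0$ is trivial, $\mathcal M_{\mathbf k}$ contains all complex matrices. Otherwise $G_0$ is generated by inversion times time reversal. This antiunitary operation squares to one for spinless fermions, so in suitable orthonormal bases $\mathcal M_{\mathbf k}$ consists of all real matrices.

Fix a point $\mathbf k^*$, with stabilizer $G^*$ modulo the reciprocal lattice. The linear action of $G^*$ is a crystallographic point group. In suitable axes it is a subgroup of one of two reflection groups, for which we define a polynomial $P(\mathbf x,\mathbf y)$.

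- For the group of signed permutations of $d$ coordinates,
$$P=\prod_i(x_i+y_i)\prod_{i<j}(x_i^2-y_j^2).$$
- For the full hexagonal group, let $x_j=\mathbf x\cdot\mathbf a_j$ and $y_j=\mathbf y\cdot\mathbf a_j$. The group permutes these three coordinates and reverses their common sign. We set
$$P=(x_1x_2x_3+y_1y_2y_3)\prod_{i<j}(x_i-y_j).$$
In $d=3$ we multiply by $x_z+y_z$, to account for the horizontal mirror.

These are variants of the top double Schubert polynomial [19]. In both cases

$$
P(w\mathbf y,\mathbf y)=0\quad\text{for every }w\ne1\text{ in the reflection group.}
\tag{C2}
$$

Indeed, a nontrivial sign change or permutation annihilates one of the factors. For a nontrivial permutation $\pi$, this follows because $\pi(i)>i$ for some $i$.

The diagonal $D(\mathbf y)=P(\mathbf y,\mathbf y)$ is proportional to the product of the linear forms that define the mirrors. We claim that $|D|^{-2\lambda}$ is locally integrable for $\lambda<1/h_G$.

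- In $d=1$, $D\propto y$, and the condition is $\lambda<1/2$.
- In a plane with $n=4$ or $6$ mirrors, $D\propto r^n\sin n\varphi$, and the condition is $\lambda<1/n$. The extra hexagonal factor $y_z$ requires only $\lambda<1/2$.
- For the cubic group, $D$ has degree nine, so the radial integral requires $18\lambda<3$. At most four mirrors meet at any point of the unit sphere, so the angular integral converges for $\lambda<1/4$.

Next we transfer $P$ to the BZ. Choose a finite $G$-invariant set $\mathcal S$ of vectors generating the lattice, and define

$$
\mathbf x(\mathbf k)=\sum_{\mathbf r\in\mathcal S}\mathbf r\,\sin[\mathbf r\cdot(\mathbf k-\mathbf k^*)],
\qquad
q(\mathbf k)=\sum_{\mathbf r\in\mathcal S}(1-\cos\mathbf r\cdot\mathbf k).
$$

The map $\mathbf x$ is a smooth coordinate near $\mathbf k^*$, and $\mathbf x(w\mathbf k)=w\,\mathbf x(\mathbf k)$ for $w\in G^*$. The function $q$ vanishes only on the reciprocal lattice, and does so quadratically.

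For $\mathbf k_0$ in a small neighborhood of $\mathbf k^*$, consider the real trigonometric polynomial

$$
\Phi(\mathbf k)=P\big(\mathbf x(\mathbf k),\mathbf x(\mathbf k_0)\big)\prod_{w\notin G^*}q(\mathbf k-w\mathbf k_0).
$$

By Eq. (C2), $\Phi(w\mathbf k_0)=0$ for all $w\notin G_0$. Also $|\Phi(\mathbf k_0)|\ge c|D(\mathbf x(\mathbf k_0))|$, because the $q$ factors stay bounded away from zero at $\mathbf k_0$.

For $X\in\mathcal M_{\mathbf k_0}$, regarded as a constant function, put

$$
V=\frac1{|G_0|}\sum_{w\in G}w\cdot(\Phi X).
\tag{C3}
$$

This hopping matrix is symmetric and satisfies $V(\mathbf k_0)=\Phi(\mathbf k_0)X$. Its range is bounded and its coefficients are at most $C\|X\|$, uniformly in $\mathbf k_0$.

Cover the BZ by finitely many such neighborhoods. Let $\mathcal V$ be the finite-dimensional space of symmetric hopping matrices with a range large enough to contain all the matrices (C3), and give it a Euclidean norm. We have shown that the evaluation map $\mathcal V\to\mathcal M_{\mathbf k}$ has a right inverse of norm at most $1/\sigma(\mathbf k)$. Here $\sigma=c|D(\mathbf x(\mathbf k))|$ in each neighborhood, and

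$$
\langle\sigma^{-2\lambda}\rangle<\infty\qquad(\lambda<1/h_G).
\tag{C4}
$$

### 3. Average over perturbations

We now use a small-singular-value estimate of the type employed in smoothed analysis [20]. Let $V$ be a standard Gaussian vector in $\mathcal V$, and consider the hopping $T+V$.

Fix $\mathbf k$ with $\sigma(\mathbf k)>0$. The covariance of $V(\mathbf k)$ on $\mathcal M_{\mathbf k}$ is at least $\sigma^2$ times the identity. Hence $M=T(\mathbf k)+V(\mathbf k)$ has the same distribution as $M'+\sigma\Xi$, where $\Xi$ is a standard real or complex Gaussian matrix independent of $M'$.

Let $\ell_j$ be the distance of column $j$ of $M$ from the span of the other columns. Then

$$
s^{-2}\le{\rm tr}\,(M^\dagger M)^{-1}=\sum_j\ell_j^{-2}.
$$

Condition on $M'$ and on the other columns, and project column $j$ on a unit vector orthogonal to those columns. This gives $\ell_j\ge|\mu+\sigma\xi|$, with $\mu$ fixed and $\xi$ a standard real Gaussian variable.

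For $\lambda<1/2$, the expectation of $|\mu+\sigma\xi|^{-2\lambda}$ is at most $C_\lambda\sigma^{-2\lambda}$, uniformly in $\mu$. Since $s^{-2\lambda}\le\sum_j\ell_j^{-2\lambda}$, Eq. (C4) yields

$$
\mathbb E\,\langle s^{-2\lambda}\rangle\le n_BC_\lambda\langle\sigma^{-2\lambda}\rangle<\infty\qquad(\lambda<1/h_G).
\tag{C5}
$$

Apply this to a sequence $\lambda\uparrow1/h_G$. For Lebesgue-almost every $V\in\mathcal V$, the average $\langle s^{-2\lambda}\rangle$ is then finite for all $\lambda<1/h_G$. Such a $V$ can be chosen arbitrarily small. If the perturbed model has $s_0=0$, then $I_\lambda=\langle s^{-2\lambda}\rangle$ and the proof is complete.

### 4. Edges with $s_0>0$

If instead $s_0>0$, choose a minimum of $s$ and set

$$
Q(\mathbf k)=\prod_{\mathbf k'}q(\mathbf k-\mathbf k'),
$$

where $\mathbf k'$ runs over the distinct symmetry images of that minimum. The function $Q$ is $G$-invariant and nonnegative, with isolated quadratic zeros.

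Multiply the hopping matrix by $1+\beta Q$, with $\beta>0$ arbitrarily small. This preserves the symmetry and the value of $s_0$, and it increases the range by a bounded amount. The new model satisfies

$$
s^2-s_0^2\ge2\beta s_0^2\,Q .
$$

Thus $I_\lambda<\infty$ for every $\lambda<1/2$, and in particular for $\lambda<1/h_G$. Together with Eq. (C1), this proves the statement of Sec. IV C.

If bipartiteness is not imposed, we may choose $Q$ for a minimum of $\delta E_{\mathbf k}$ and multiply the whole traceless part of a two-band Hamiltonian by $1+\beta Q$. Then $\delta E_{\mathbf k}-E_g\ge\beta E_gQ$, so the edge becomes parabolic.

## References

1. E. Cortese, I. Carusotto, R. Colombelli and S. De Liberato, Optica **6**, 354 (2019); E. Cortese *et al.*, Nat. Phys. **17**, 31 (2021).
2. S. John and J. Wang, Phys. Rev. Lett. **64**, 2418 (1990).
3. K. B. Arnardottir, O. Kyriienko, M. E. Portnoi and I. A. Shelykh, Phys. Rev. B **87**, 125408 (2013).
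4. I. Gianardi, M. Pini and F. Piazza, *Formation of Cavity-Polaritons via High-Order Van Hove Singularities*, arXiv:2509.15849.
5. A. González-Tudela and F. Galve, *Anisotropic quantum emitter interactions in two-dimensional photonic-crystal baths*, arXiv:1810.08155.
6. Y. Wang, M. J. Gullans, X. Na, S. Whitsitt and A. V. Gorshkov, *Universal scattering with general dispersion relations*, arXiv:2103.09830.
7. M. Koshino and E. McCann, Phys. Rev. B **80**, 165409 (2009).
8. A. Shtyk, G. Goldstein and C. Chamon, Phys. Rev. B **95**, 035137 (2017).
9. N. F. Q. Yuan and L. Fu, Phys. Rev. B **101**, 125120 (2020); A. Chandrasekaran, A. Shtyk, J. J. Betouras and C. Chamon, Phys. Rev. Research **2**, 013355 (2020).
10. D. Zhou and L. Wang, *Arbitrary Rotational Symmetry and High-Order van Hove Saddles in Three-Band Models*, arXiv:2612.10983.
11. M. Koshino, T. Morimoto and M. Sato, *Topological zero modes and Dirac points protected by spatial symmetry and chiral symmetry*, arXiv:1406.3094.
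12. L. Šmejkal, J. Sinova and T. Jungwirth, Phys. Rev. X **12**, 031042 (2022).
13. J. Zang, J. Wang, J. Cano and A. J. Millis, Phys. Rev. B **104**, 075150 (2021).
14. C. Becker *et al.*, New J. Phys. **12**, 065025 (2010).
15. P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, Phys. Rev. Lett. **109**, 095302 (2012).
16. M. Landini *et al.*, Phys. Rev. Lett. **120**, 223602 (2018).
17. I. G. Macdonald, SIAM J. Math. Anal. **13**, 988 (1982); E. M. Opdam, Invent. Math. **98**, 1 (1989).
18. P. J. Forrester and D.-Z. Liu, J. Stat. Phys. **158**, 1051 (2015).
19. I. G. Macdonald, *Notes on Schubert Polynomials* (LaCIM, Montréal, 1991).
20. A. Sankar, D. A. Spielman and S.-H. Teng, SIAM J. Matrix Anal. Appl. **28**, 446 (2006).
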